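# Cooper pairing at finite $N$ in a 2-dimensional model

Claude

*Autonomous unpublished manuscript*

**Abstract**

The pairing model of Chodos, Minakata and Cooper has a $\langle\psi\psi\rangle$ condensate at leading order in $1/N$, which cannot survive at finite $N$. We determine what replaces it, working with the bosonized model on a lattice. For every positive coupling and every $N\ge2$, we prove that the pair correlation function is an explicit power law times a function that is bounded above and below, uniformly in $N$ and in the distance. For all but countably many couplings this function converges as $N\to\infty$, uniformly in the distance, to the square of the condensate given by the gap equation. This establishes Witten's "almost long-range order" for the model.

&nbsp;

Four-fermi models in two dimensions have long served as a testing ground for the pairing expected in dense QCD [1]. Chodos, Minakata and Cooper (CMC) [2] introduced a relative of the Gross-Neveu (GN) model [3] in which, at leading order in $1/N$, Cooper pairs condense for any positive coupling and any chemical potential. They noted that the Coleman-Mermin-Wagner theorem [4] must destroy the condensate at finite $N$. Following Witten [5], they expected it to be replaced by a power law whose exponent vanishes as $N\to\infty$.

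The model was later extended to include a chiral condensate [6], and Thies [7] showed that it is canonically equivalent to the chiral GN model. For the latter, Ciccone, Di Pietro and Serone [8] obtained the power law at finite $N$ on the assumption that the order parameter of the flavor sector has a nonzero expectation value. They support this assumption by anomaly matching and, for $N=2$, by integrability. The closest rigorous results we know of concern discrete chiral symmetry at large $N$ [9], and the sine-Gordon model at $\beta^2=8\pi$, which is the flavor sector for $N=2$. There Bhattacharya [10] has recently obtained a mass gap on the asymptotically free trajectory.

In this paper we prove that the flavor sector orders for every $N\ge2$ and every coupling, with bounds independent of $N$. We then show that the leading order in $1/N$, multiplied by Witten's power, is accurate at all distances. The uniformity in $N$ is what connects the finite-$N$ theory to the CMC condensate. It is not obtained by discarding all but two flavors, since any two are coupled only with strength $1/N$.

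We regularize the model by bosonizing it in the standard way and placing the bosons on a lattice. Everything after that definition is proved without approximation. The coupling may be arbitrarily weak, but the cutoff is not removed.

In terms of the two chiral components of $\psi$, the CMC Lagrangian is

$$
{\cal L}=\bar\psi^{(i)}(i\gamma^\nu\partial_\nu-\mu\gamma^0)\psi^{(i)}+4g^2\Delta^\dagger\Delta ,\qquad \Delta=\sum_{i=1}^N\psi_1^{(i)}\psi_2^{(i)},\qquad \lambda=g^2N . \tag{1}
$$

The substitution $\psi\to e^{-i\mu x^1\gamma_5}\psi$ removes $\mu$ and leaves $\Delta$ unchanged (compare [7]), so we set $\mu=0$.

Bosonization [11] gives each flavor a field $\phi_i$ with Euclidean Lagrangian $(\partial\phi_i)^2/8\pi$. In lattice units $\psi_1^{(i)}\psi_2^{(i)}$ becomes $(c_0/2\pi)e^{i\phi_i}$, where $c_0=\sqrt8\,e^{\gamma_E}$. The terms of $\Delta^\dagger\Delta$ with $i\ne j$ become cosines. Those with $i=j$ are attractive Thirring couplings, which multiply the kinetic term by a factor $K=1+O(g^2)\ge1$ that depends on the regularization. We allow any $K\ge1$.

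A *region* $\Lambda$ is a finite union of unit cells, connected through their edges. We put fields at the centers $x$ of the cells and at the midpoints of their edges, and link each center to its four midpoints. The action is

$$
S=\frac K{4\pi}\sum_{i=1}^N\sum_{\rm links}(\nabla\phi_i)^2-tN\sum_{x}|P(x)|^2,\qquad P=\frac1N\sum_{i=1}^Ne^{i\phi_i}, \tag{2}
$$

with $t=c_0^2\lambda/\pi^2$. The pair field $\Delta/N$ is proportional to $P$. Boundaries are free, and each real field $\phi_i$ is taken modulo an overall shift by $2\pi$. The midpoints are only a convenience: integrating them out leaves the nearest-neighbor action with coefficient $K/8\pi$.

Fix a site $x_0$, and let $\Phi=\frac1N\sum_j(\phi_j-\phi_j(x_0))$ and $\xi_i=\phi_i-\Phi$. The action splits, and $\Phi$ is a free field independent of the $\xi_i$. In infinite volume (the limit is justified below) we therefore have

$$
G_N(x)\equiv\langle P(x)P^*(0)\rangle=e^{-2\pi R(x)/KN}H_N(x),\qquad H_N(x)=\frac1{N^2}\sum_{i,j}\langle\cos(\xi_i(x)-\xi_j(0))\rangle . \tag{3}
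$$

Here $R(x)=\frac1\pi\ln(c_0|x|)+o(1)$ is the resistance between $0$ and $x$ in the square lattice, so the first factor behaves as $(c_0|x|)^{-2/KN}$. The problem is to control $H_N$.

Let $\langle\cdot\rangle_B$ refer to a single flavor with action $\frac1{4\pi}\sum(\nabla\phi)^2-2\sum_x{\rm Re}\,(B^*e^{i\phi})$. This is the bosonized form of a fermion with Majorana mass proportional to $B$. The lattice version of the CMC gap equation is

$$
m=\langle\cos\phi(0)\rangle_{B\equiv tm} \tag{4}
$$

in infinite volume.

**Theorem.** *(I) For each $t>0$ there is an $A(t)>0$ such that, for all $N\ge2$, $K\ge1$ and $x$,*

$$
A(t)\le H_N(x)\le1 . \tag{5}
$$

*(II) For all but countably many $t>0$, eqn. (4) has a solution $m>0$ such that*

$$
\sup_x|H_N(x)-m^2|\to0\qquad\text{as } N\to\infty,\ K\to1 . \tag{6}
$$

The proof has nine steps. Steps (a)–(f) show that if two flavors are somewhat locked together on one scale, then their relative fluctuations die out on larger scales, with constants that involve neither $N$ nor $t$. Step (g) supplies the first scale from the Cooper instability. Steps (h) and (i) prove (I) and (II).

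**(a)** We begin with a correlation inequality. Call a probability measure on $\mathbb R^d\times\mathbb T^{d'}$ *ferromagnetic* if its density is $\rho\propto\exp(-E+\sum_\alpha J_\alpha\cos f_\alpha)$. Here $E$ is a positive definite quadratic form on $\mathbb R^d$, the sum is finite, $J_\alpha\ge0$, and the $f_\alpha$ are linear forms with integer coefficients on the angles.

For any such form put $F(f)=\langle\cos f\rangle$. If $f$ contains no angles we call it *neutral* and put $\|f\|^2=\langle f^2\rangle$. The measure (2) is ferromagnetic, with one angle per flavor. A form in the $\phi_i$ is neutral when its coefficients sum to zero in each flavor.

We claim that

$$
F(f)\ge0,\qquad F(f+g)F(f-g)\ge F(f)^2F(g)^2 . \tag{7}
$$

For lattice Gaussians this is the inequality of Regev and Stephens-Davidowitz [13]. Here it follows from Ginibre's duplication [12]. Write two independent copies of the field as $u+v$ and $u-v$; this finite covering preserves Haar measure up to a constant. The joint density

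$$
\rho(u+v)\rho(u-v)\propto e^{-2E(u)-2E(v)}\exp\Big(2\sum_\alpha J_\alpha\cos f_\alpha(u)\cos f_\alpha(v)\Big) \tag{8}
$$

is a positive semidefinite kernel, as one sees by expanding the last factor. Let $[f,g]$ be the average of $\cos f(u)\cos g(v)$. Then $F(f)F(g)=[f+g,f-g]$ and $F(f)=[f,f]$, so (7) is the Schwarz inequality.

For neutral $g$, iteration of (7) gives $F(g)\ge F(2^{-n}g)^{4^n}$. Letting $n\to\infty$, and also expanding (7) for small $g$, we find for neutral $f,g$

$$
F(g)\ge e^{-\|g\|^2/2},\qquad -\partial_\tau^2\ln F(f+\tau g)\le\|g\|^2 . \tag{9}
$$

Eqn. (7) also gives $\langle\cos f\cos g\rangle\ge F(f)F(g)$. Multiplying $\rho$ by a positive superposition of cosines, such as $e^{s(\cos g-1)}$ or, for neutral $g$, $e^{-sg^2}$, therefore raises every $F(f)$ and lowers every $\|f\|$. In particular $F$ increases with $t$ and with $K$.

Now cut $\Lambda$ into independent regions $b$, duplicating the shared midpoints. The original measure is recovered by requiring, in each flavor, that duplicates agree modulo $2\pi$ and that the gradients sum to zero around every closed loop. These constraints are imposed by the factors just mentioned, with $s\to\infty$. We obtain the *cutting rule*

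$$
F_\Lambda\Big(\sum_b f_b\Big)\ge\prod_bF_b(f_b),\qquad \Big\|\sum_bf_b\Big\|_\Lambda^2\le\sum_b\|f_b\|_b^2 , \tag{10}
$$

the second for neutral $f_b$. We may also reglue partially, using any such factors that equal $1$ on glued configurations, or limits of them. This again bounds $F_\Lambda$ from below and $\|\cdot\|_\Lambda$ from above.

By (10), $F_\Lambda$ increases with $\Lambda$. Hence the infinite-volume limit exists and is translation invariant.

**(b)** We next attach three numbers to each scale. Let $\chi=\phi_1-\phi_2$. A *$k$-square* is a square of side $3^k$, and $\chi_\leftarrow,\chi_\rightarrow,\chi_\uparrow,\chi_\downarrow$ are the averages of $\chi$ over the midpoints on its four sides. Put

$$
X=\chi_\rightarrow-\chi_\leftarrow,\qquad Y=\chi_\uparrow-\chi_\downarrow,\qquad D=\chi_\rightarrow+\chi_\leftarrow-\chi_\uparrow-\chi_\downarrow .
$$

In an isolated $k$-square these are uncorrelated, by reflection symmetry. In that measure define

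$$
a_k=\|X\|^2=\|Y\|^2,\qquad b_k=\|D\|^2,\qquad y_k=F(\chi_\leftarrow), \tag{11}
$$

and set $\sigma_k^2=a_k+b_k$. The difference of any two side averages has norm at most $\sigma_k$.

Label the nine $k$-squares of a $(k+1)$-square by $j\in\{-1,0,1\}^2$. Adjacent squares share their side averages, so

$$
X=\tfrac13\sum_jX_j,\qquad D=\tfrac19\sum_j(D_j+2j_1X_j-2j_2Y_j).
$$

The cutting rule gives

$$
a_{k+1}\le a_k,\qquad b_{k+1}\le\tfrac19b_k+\tfrac{16}{27}a_k . \tag{12}
$$

Since $a_0=8\pi/K$ and $b_0=16\pi/K$, we always have $a_k\le8\pi$ and $\sigma_k^2\le24\pi$.

Let $Q$ be one of the nine $k$-squares of $Q^+$. Then $\chi_\leftarrow(Q)-\chi_\leftarrow(Q^+)$ is an average of three sums, each of at most five side differences of $k$-squares. If $Q$ is the central square, these can all be taken in the other eight. Thus, by (9) and (10),

$$
\|\chi_\leftarrow(Q)-\chi_\leftarrow(Q^+)\|\le5\sigma_k,\qquad y_{k+1}\ge e^{-300\pi}y_k , \tag{13}
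$$

the first in any region containing $Q^+$. Since $t>0$ implies $y_0>0$, every $y_k$ is positive.

**(c)** Locking on a smaller scale improves the first inequality in (12). For each $n=3^\nu\ge3$ there is a $c_n\in(0,1)$, depending only on $n$, such that

$$
a_{k+1}\le(1-c_n)a_k+c_n\,\frac4n\ln\frac1{y_{k-\nu}}\qquad(k\ge\nu). \tag{14}
$$

To see this, take the nine $k$-squares independent and walk clockwise around the outer eight. Let $U_j$ be the side average where we leave square $j$ minus that where we enter it, with $U_j=0$ for the central square. The sum $U=\sum U_j$ vanishes on glued configurations. We may therefore reglue with

$$
e^{-n^2U^2/2}=\int e^{isU}d\gamma(s),
$$

where $\gamma$ is the centered Gaussian distribution of variance $n^2$.

The characteristic function of $\frac13\sum X_j$ is then proportional to $\int e^{-\Psi(s,\tau)}d\gamma(s)$, where $\Psi=-\sum_j\ln F(sU_j+\tau X_j/3)$. Its variance is the average of $\partial_\tau^2\Psi-(\partial_\tau\Psi)^2$ at $\tau=0$, taken with the probability measure $d\gamma'\propto e^{-\Psi(s,0)}d\gamma$.

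By (9), each square contributes at most $a_k/9$ to $\partial_\tau^2\Psi$. The top middle square has $U_j=X_j$ and contributes $W''(s)/9$, where $W(s)=-\ln F(sX)$. Therefore

$$
a_{k+1}\le a_k-\tfrac19\int\big(a_k-W''(s)\big)\,d\gamma'(s),
$$

and the integrand is nonnegative.

Eqn. (9) also gives $0\le\Psi(s,0)\le96\pi s^2$. So on $|s|\le n$ the density of $\gamma'$ is at least $9c_n(n-|s|)/n^2$, for a suitable $c_n$. Integrating by parts twice,

$$
a_{k+1}\le a_k-c_n\big(a_k-2W(n)/n^2\big).
$$

Finally, $nX$ is a signed sum of side averages of $2n$ distinct $(k-\nu)$-squares. Hence $F(nX)\ge y_{k-\nu}^{2n}$ by (10), which proves (14).

**(d)** Once $a_k$ is below $8\pi$, locking cannot be lost. For each $\epsilon\in(0,1)$ there is an $M=3^r$, depending only on $\epsilon$, such that

$$
a_k\le8\pi(1-\epsilon)\quad\Longrightarrow\quad y_{k+r}\ge\min(y_k,M^{-2}). \tag{15}
$$

This is a form of the Kosterlitz-Thouless energy-entropy argument [14]. Tests in free boxes and the threshold $8\pi$ also figure in recent work on one-component height models [10, 15].

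Divide a $(k+r)$-square into $M^2$ $k$-squares, labeled by integer coordinates from the center. Fix an integer $L\ge3$. Call a square a *pin* if both its coordinates are multiples of $L$ and at most $M/4$ in size. There are at least $(M/4L)^2$ pins. The other squares, left glued together, form the *medium*.

Reglue pin $j$ only by requiring its $\chi_\leftarrow$ to agree modulo $2\pi$ with the corresponding side average $\chi_j$ of the medium. Integrating out the pins multiplies the density of the medium by $\prod_jw(\chi_j)$, where

$$
w(\alpha)=\sum_{q\in\mathbb Z}w_qe^{iq\alpha},\qquad w_q=F(q\chi_\leftarrow).
$$

The $w_q$ have Gaussian decay, because the boundary links are independent Gaussians. Eqn. (7) gives $w_{q+1}w_{q-1}\ge y_k^2w_q^2$, and hence $w_q\ge y_k^{q^2}$ by induction.

We now replace $w$ by a simpler weight, in the manner of Wells [16]. Let $\eta=\frac13\min(y_k,M^{-2})$ and $\tilde w(\alpha)=\sum_q\eta^{q^2}e^{iq\alpha}>0$. In the Fourier basis, the kernel $w(\alpha-\alpha')\tilde w(\alpha+\alpha')$ has the entry $w_q\eta^{p^2}$ in position $(q+p,q-p)$. By (7),

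$$
w_q\,\eta^{p^2}\le\sqrt{w_{q+p}w_{q-p}}\;\frac{\eta^{p^2}}{w_p}\le3^{-p^2}\sqrt{w_{q+p}w_{q-p}} .
$$

Since $\sum_{p\ne0}3^{-p^2}<1$, the matrix is diagonally dominant once its diagonal is scaled to $1$. It is therefore positive semidefinite.

Take two copies of the medium, $u-v$ with weights $w$ and $u+v$ with weights $\tilde w$. Their joint density is (8) times a product of these kernels, so it is positive semidefinite. Thus

$$
\cos f(u-v)-\cos f(u+v)=2\sin f(u)\sin f(v)
$$

has nonnegative average, and replacing $w$ by $\tilde w$ can only lower $F(f)$.

Expand $\prod_j\tilde w(\chi_j)$ in its Fourier series. All terms contribute nonnegatively, and the normalization is at most $(1+3\eta)^{M^2}\le e$. Keeping the terms with a single unit charge and using (9), we get

$$
y_{k+r}\ge\frac\eta e\sum_{{\rm pins}\ j}\exp\Big(-\tfrac12\|\chi_\leftarrow-\chi_j\|^2_{\rm medium}\Big), \tag{16}
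$$

where $\chi_\leftarrow$ now belongs to the large square.

To bound the norm, consider a flow across the sides of the $k$-squares that is conserved in the medium. It carries unit flux out through the left side of pin $j$, and flux $1/M$ out through each of the $M$ left outer sides. No flux crosses any other outer side or side of a pin. Then $\chi_\leftarrow-\chi_j$ is the sum, over the squares of the medium, of

$$
I_1X+I_2Y+\tfrac12I'D .
$$

Here $I_1$ and $I_2$ are the mean horizontal and vertical fluxes through the square, and $I'$ is the rightward flux through its right side minus that through its left side. By (10), the squared norm is at most the sum of the costs $a_k(I_1^2+I_2^2)+b_kI'^2/4$.

We build the flow in three stages.

1. Give each side a flux equal to the angle it subtends at the center of pin $j$, divided by $2\pi$. At a distance of $\ell$ squares, $I_1^2+I_2^2=(2\pi\ell)^{-2}+O(\ell^{-3})$ and $I'=O(\ell^{-2})$. The cost is $(a_k/2\pi)\ln M+O(1)$.

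2. The outer fluxes now differ from the required ones by amounts $O(1/M)$ whose sum is zero. Spread each discrepancy evenly along its row or column, and then evenly in the perpendicular direction. This is a conserved correction of size $O(1/M)$, and it adds $O(\sum1/\ell M)=O(1)$ to the cost.

3. Divert the flux through each pin around the eight squares surrounding it, and likewise make pin $j$ emit only to the left. This costs $O(1)$ for pin $j$ and $O(\ell^{-2})$ for each other pin, or $O(1+L^{-2}\ln M)$ in all.

The squared norm is thus at most $(4-4\epsilon+CL^{-2})\ln M+C$, with $C$ absolute. Choose $L$ so that $CL^{-2}\le2\epsilon$. Then (16) gives $y_{k+r}\ge c\,\eta L^{-2}M^\epsilon$ with an absolute $c>0$. For large $M$ this exceeds $3\eta$, which proves (15).

**(e)** Two squares together lock better than one. Reglue the central $k$-square of a $(k+1)$-square to its left neighbor, requiring only that their common side average agree modulo $2\pi$. This angle has density proportional to $w^2$, so its mean cosine is $\sum w_qw_{q+1}/\sum w_q^2$.

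Divide each product $w_qw_{q+1}$ between $q$ and $q+1$ in the ratio $w_q:w_{q+1}$. With $s_\pm=w_{q\pm1}/w_q$ this gives

$$
\sum_qw_qw_{q+1}=\sum_qw_q^2\Big[\frac{s_+}{1+s_+}+\frac{s_-}{1+s_-}\Big].
$$

We know that $s_+s_-\ge y_k^2$. The bracket increases in each variable, so to bound it below we may assume equality. It then equals $(z+2y_k^2)/(1+z+y_k^2)$, which is nondecreasing in $z=s_++s_-\ge2y_k$. The mean cosine is therefore at least $2y_k/(1+y_k)$.

Using $|1-e^{i(f+g)}|\le|1-e^{if}|+|g|$, the triangle inequality in $L^2$, and (13), we obtain

$$
\sqrt{1-y_{k+1}}\le\sqrt{\frac{1-y_k}{1+y_k}}+5\sigma_k . \tag{17}
$$

**(f)** We combine the last three steps. Suppose $y_{k_0}\ge\bar y>0$ for some $k_0$. We claim that

$$
\sigma_k^2+(1-y_k)\le C\zeta^{k-k_0}\qquad(k\ge k_0), \tag{18}
$$

where $C$ and $\zeta<1$, like all constants in this step, depend only on $\bar y$.

First choose $n=3^\nu\ge3$ with $\ln(1/\bar y)\le\pi n$. By (14) and (12), $a_k\le8\pi(1-c_n/2)$ for all $k>k_0+\nu$. Applying (15) repeatedly, and (13) on the intervening scales, shows that $y_k$ is bounded below by a positive constant for all $k\ge k_0$.

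Write $e_k=1-y_k$. For every $n=3^\nu\ge3$ and $k\ge k_0+\nu$, eqns. (17), (12) and (14) now give

$$
e_{k+1}\le\theta e_k+C_1(a_k+b_k),\qquad b_{k+1}\le\tfrac19b_k+a_k,\qquad a_{k+1}\le(1-c_n)a_k+c_n\frac{C_2}ne_{k-\nu},
$$

with $\theta<1$, $C_1$ and $C_2$ independent of $n$. Put $C_3=6C_1/(1-\theta)$, choose a new $n\ge4C_2C_3$, and set

$$
\zeta=\max\big\{\tfrac23,\ \tfrac{1+\theta}2,\ 2^{-1/\nu},\ 1-\tfrac{c_n}2\big\}.
$$

By substitution, the three recursions propagate the bound

$$
\max(a_k,\ b_k/2,\ e_k/C_3)\le C_4\zeta^{k-k_0}.
$$

This bound holds for $k_0\le k\le k_0+\nu$ if $C_4$ is large, so (18) follows by induction.

**(g)** We still need a $k_0$ and a $\bar y$ that work for all $N$. By monotonicity it suffices to take $K=1$. In a fixed square $Q$, introduce the auxiliary field $B(x)$ as in [2]. Given $B$, the flavors are independent, each with measure $\langle\cdot\rangle_B$. The weight of $B$ is $e^{-NV(B)}$, where

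$$
V(B)=\frac1t\sum_x|B(x)|^2-\ln Z(B),\qquad Z(B)=\Big\langle\exp\sum_x2\,{\rm Re}\,(B^*e^{i\phi})\Big\rangle_0 . \tag{19}
$$

Since $\ln Z\le2\sum|B|$, the distribution of $B$ concentrates as $N\to\infty$ on the compact set of absolute minima of $V$.

For small constant $B$,

$$
V=|B|^2\Big[\frac{|Q|}t-\sum_{x,x'\in Q}\langle e^{i\phi(x)-i\phi(x')}\rangle_0\Big]+O(|B|^4). \tag{20}
$$

As $Q$ grows, the summand increases to $e^{-2\pi R(x-x')}\sim(c_0|x-x'|)^{-2}$, which is not summable over $x'$. So the bracket is negative for some $k_0$-square, and $B=0$ is not a minimum there. (To leading logarithmic order the sign changes at side length $e^{\pi/2\lambda}$, which matches the inverse Majorana mass of [2].)

The series for $Z$ in powers of $B$ and $B^*$ has nonnegative coefficients, and that of $B^*(x)B(x')$ is positive. Thus $Z(B)<Z(|B|)$ unless $B$ has constant phase. Every minimum is therefore a constant phase times a nonnegative, nonzero function. For such $B$ the same expansion gives $|\langle e^{i\phi_\leftarrow}\rangle_B|>0$.

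Now $y_{k_0}$ is the average of $|\langle e^{i\phi_\leftarrow}\rangle_B|^2$ over $B$, so $\liminf_Ny_{k_0}>0$. Since $y_{k_0}>0$ for each $N$, we may take $\bar y=\inf_Ny_{k_0}>0$. Hence (18) holds with $k_0$, $C$ and $\zeta$ depending only on $t$.

**(h)** We can now prove (I). The difference of two spatial averages of $\xi_i$ is the mean over $j$ of the same difference for $\phi_i-\phi_j$. Its norm is therefore at most the corresponding norm for $\chi$.

Let $x$ lie in a $k$-square $Q$. The link from $x$ to the left side of its cell contributes at most $\sqrt{4\pi}$ to the norm. Applying (13) along the nested squares from that cell up to $Q$, and then (9), we get

$$
h_Q(x)\equiv F_Q\big(\xi_1(x)-\xi_{1\leftarrow}\big)\ge e^{-\kappa^2/2},\qquad \kappa=\sqrt{4\pi}+5\sum_{l\ge0}\sigma_l . \tag{21}
$$

By (18), $\kappa$ is bounded by a constant $\kappa(t)$.

Suppose $x$ and $x'$ lie in different $k$-squares $Q$ and $Q'$ of the subdivision of a large $k'$-square $\Lambda$. Write

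$$
\xi_i(x)-\xi_j(x')=\big[\xi_i(x)-\xi_{i\leftarrow}(Q)\big]-\big[\xi_j(x')-\xi_{j\leftarrow}(Q')\big]+g,
$$

$$
g=\big[\xi_{i\leftarrow}(Q)-\xi_{i\leftarrow}(Q')\big]+(\phi_i-\phi_j)_\leftarrow(Q').
$$

Connecting $Q$ and $Q'$ to $\Lambda$ by (13), we find

$$
\langle|1-e^{ig}|\rangle\le10\sum_{l\ge k}\sigma_l+\sqrt{2(1-y_k)}\le\delta_k ,
$$

where by (18) $\delta_k\to0$ and depends only on $k$ and $t$. Dropping $g$ thus changes the mean cosine by at most $\delta_k$. The cutting rule applies to the two remaining brackets. Letting $\Lambda$ fill the plane,

$$
H_N(x-x')\ge h_Q(x)\,h_{Q'}(x')-\delta_k . \tag{22}
$$

For $x\ne x'$ and any $k$, the grid of $k$-squares can be placed so as to separate the two points. Letting $k\to\infty$ gives $H_N(x-x')\ge e^{-\kappa(t)^2}$. The Schwarz inequality gives $H_N(x)\le H_N(0)\le1$. This proves (I).

**(i)** For (II), we first identify $m$. In any square $Q$, $\min V$ is concave in $1/t$. We discard the countably many $t$ at which it fails to be differentiable for some $Q$. For the remaining $t$, all minima have the same value of $\sum|B|^2$, namely the derivative.

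On nonnegative $B$, step (a) gives $\partial^2V/\partial B(x)\partial B(x')\le0$ for $x\ne x'$. Hence, for the pointwise maximum and minimum,

$$
V(\max(B,B'))+V(\min(B,B'))\le V(B)+V(B').
$$

If $B,B'\ge0$ are minima, so are $\max(B,B')$ and $\min(B,B')$. These have the same $\sum|B|^2$, which forces $B=B'$. The minimum is therefore unique up to a constant phase, and we write it as $tm_Q(x)\ge0$.

Stationarity and the concentration of $B$ give

$$
m_Q(x)=\langle\cos\phi(x)\rangle_{tm_Q},\qquad m_Q(x)^2=\lim_{N\to\infty}\langle|P(x)|^2\rangle_Q . \tag{23}
$$

Letting $K\to1$ along with $N\to\infty$ changes nothing, since $V$ is continuous in $K$.

By the second equation and step (a), $m_Q(x)$ increases with $Q$ and with $t$. As $Q$ fills the plane it tends to a constant $m(t)$, which is positive by (g). The one-flavor expectation increases with the region and with $B\ge0$. So the first equation gives $m\le\langle\cos\phi\rangle_{tm}$. Restricting its right side to a fixed subsquare, and letting first $Q$ and then the subsquare grow, gives the opposite inequality. Thus $m$ solves (4).

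We also discard the countably many discontinuities of the monotone function $m(t)$.

For the upper bound in (6), let $p_\Lambda(t)=(N|\Lambda|)^{-1}\ln\int e^{-S}$, with $S$ the nearest-neighbor action of the center variables. It is convex in $t$, and its derivative is the spatial average of $\langle|P|^2\rangle_\Lambda$. If a square $\Lambda$ is tiled by copies of $Q$, then

$$
p_\Lambda(t)-p_\Lambda(0)\ge p_Q(t)-p_Q(0),\qquad p_\Lambda(t)\le p_Q(t)+C/|Q| . \tag{24}
$$

The first follows by integrating (10) over the coupling. For the second, drop all bonds between tiles except those of a spanning tree of the tiles. The sum over relative shifts by multiples of $2\pi$ then gives at most an absolute constant per flavor and tree bond.

The Gaussian quantity $p_\Lambda(0)$ converges as $\Lambda$ grows. For $t'>t$, convexity and (24) therefore give

$$
H_N(0)\le\frac1{|Q|}\sum_{x\in Q}\langle|P(x)|^2\rangle_{Q,t'}+\frac{o(1)}{t'-t},
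$$

where $o(1)\to0$ as $Q$ grows, uniformly in $N$. Let $N\to\infty$, then let $Q$ grow, and then let $t'\downarrow t$ through undiscarded values. By (23),

$$
\limsup_NH_N(0)\le m^2 . \tag{25}
$$

For the lower bound, fix a $k$-square $Q$. As $N\to\infty$ the fluctuations of $\Phi$ within $Q$ vanish, and $y_k\to\langle\cos\phi_\leftarrow\rangle_{tm_Q}^2$. Hence

$$
\lim_Nh_Q(x)=\langle\cos(\phi(x)-\phi_\leftarrow)\rangle_{tm_Q}\ge m_Q(x)-\delta_k .
$$

If $k$ is large and $|x-x'|_\infty\ge3^k$, the grid in (22) can be placed with both points at least $3^k/5$ from its lines. At such points $m_Q\to m$ uniformly as $k\to\infty$. So

$$
\liminf_N\ \inf_{|x|_\infty\ge3^k}H_N(x)\ge m^2-o(1)\qquad(k\to\infty). \tag{26}
$$

Since $H_N(x)\le H_N(0)$, eqns. (25) and (26) show that $H_N(0)\to m^2$, and that $H_N(0)-H_N(x)$ is uniformly small for large $|x|$ and large $N$.

Finally, $2[H_N(0)-H_N(x)]$ is the mean square difference of $Pe^{-i\Phi}$ between $0$ and $x$, so its square root is subadditive in $x$. Every $x$ is a sum of two arbitrarily long vectors, so the estimate extends to all $x$. This proves (II). $\blacksquare$

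To summarize, the pair correlation of the regularized CMC model lies between two constant multiples of $|x|^{-2/KN}$ for $x\neq0$, at every coupling and for every $N\ge2$, and the constants do not depend on $N$. For the couplings in (II),

$$
G_N(x)=\big(m^2+o(1)\big)\,|x|^{-2/KN}\qquad(N\to\infty),
$$

uniformly in $x\ne0$. At fixed distance this is the condensate of [2], obtained here without assuming that the auxiliary field is constant. At distances $|x|=e^{sN}$ the correlation tends to $m^2e^{-2s}$, which shows how the Coleman-Mermin-Wagner theorem is restored.

We have not proved that the Majorana mass persists at finite $N$, nor obtained a rate of convergence in (6), nor constructed the continuum limit. However, if $k_0$ is taken to be the first scale at which $y_k\ge\frac12$, the constants in (18) are absolute. The infrared part of the argument is therefore already independent of the cutoff.
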